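\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Sharp bounds for Navier--Stokes time averages]{A Superposition Theorem and Sharp Bounds on Time Averages for the Three-Dimensional Navier--Stokes Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the \emph{auxiliary functional method} is sharp for the three-dimensional Navier--Stokes equations. For an upper semicontinuous observable of subcritical growth, the largest long-time average over all Leray--Hopf solutions equals the best bound obtainable from polynomials in the energy and finitely many modes. Neither regularity nor uniqueness of solutions is assumed. We also characterize the statistical solutions that are carried by Leray--Hopf solutions, and show that every linearly stable, globally attracting steady flow has a polynomial Lyapunov functional. The method comes from model-independent finance: the energy inequality plays the role of a super-linear option that can be bought but not sold.
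\end{abstract}

\maketitle

\section{Introduction}

We study an incompressible viscous fluid in three space dimensions, driven by a steady force. Its motions are the Leray--Hopf solutions of the Navier--Stokes equations, and we assume nothing about their regularity or uniqueness. Two questions arise:
\begin{itemize}
\item[(Q1)] Which probability measures on the phase space describe a statistical equilibrium of these solutions?
\item[(Q2)] How large can the long-time average of an observable be, and can the best bound be proved without knowing any solution?
\end{itemize}

The standard tool for (Q2) is the \emph{auxiliary functional method}. If a functional $\Psi$ stays bounded along the flow, its time derivative has average zero. A pointwise bound for the observable plus this derivative therefore bounds the average of the observable. The background method of Doering and Constantin \cite{DC92} corresponds to quadratic $\Psi$, see \cite{Ch22,FAW22}; polynomials of higher degree were proposed in \cite{CGHP14}. Tobasco, Goluskin and Doering \cite{TGD18} proved that the method is sharp for ordinary differential equations on a compact set. For related duality results in optimal control see \cite{LV80}. Rosa and Temam \cite{RT22} extended sharpness to the two-dimensional Navier--Stokes equations. In three dimensions they obtained a minimax formula for ensemble averages over stationary statistical solutions. These measures are not known to come from Leray--Hopf solutions. To our knowledge it has therefore remained open whether the best bound is the time average of an actual flow.

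This gap leads to (Q1). A statistical solution in the sense of Foias and Prodi \cite{Fo72,FMRT01} is a measure on the phase space which satisfies a Liouville equation and a mean energy inequality. Vishik and Fursikov \cite{VF88} start instead from measures on trajectories. Foias, Rosa and Temam \cite{FRT13,FRT19} show that measures on Leray--Hopf solutions project to solutions of the first kind; the converse is not known. The superposition principle \cite{Sm94,AGS08,AT14} lifts a solution of the Liouville equation to a measure on weak solutions, but it does not control their energy. An inequality which holds in the mean could result from some paths gaining energy while others lose it.

We answer both questions by the route which Acciaio, Beiglb\"ock, Penkner and Schachermayer \cite{ABPS16} use for their model-free Super-Replication Theorem. They assume that one option with super-linear payoff can be bought, though not sold. This one-sided constraint makes the relevant sets of measures compact. Whatever escapes to infinity has a favourable sign, so that a Hahn--Banach argument produces a genuine probability measure. In our setting the super-linear payoff is the enstrophy, the one-sided constraint is the energy inequality, and the derivatives of auxiliary functionals replace the gains from trading. One further step is needed, because the resulting measure lives on the phase space and not on paths. A second application of Hahn--Banach recovers the lost energy as a positive measure, and this allows us to construct the paths.

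\subsection*{Superposition Theorem}
Let $D$ be a bounded Lipschitz domain in $\R^3$ with no-slip boundary conditions, or the three-dimensional torus with fields of mean zero. As in \cite{Te77}, $H$ and $V$ are the corresponding spaces of divergence-free fields of class $L^2$ and $H^1$. Their inner products are $(u,v)=\int u\cdot v$ and $((u,v))=\int\nabla u:\nabla v$, with norms $|\cdot|$ and $\|\cdot\|$. The Stokes eigenfunctions $w_1,w_2,\ldots$ form an orthonormal basis of $H$, with eigenvalues $0<\lambda_1\le\lambda_2\le\cdots$. We write $P_M$ for the projection onto the first $M$ of them. The form $b(u,v,w)=\int(u\cdot\nabla v)\cdot w$ satisfies $b(u,v,w)=-b(u,w,v)$ on $V$, and
\begin{equation}\label{eq:b}
|b(u,v,w)|\le\|u\|_{L^4}\|v\|_{L^4}\|w\|,\qquad \|u\|_{L^4}\le C|u|^{1/4}\|u\|^{3/4}.
\end{equation}
Fix a viscosity $\nu>0$ and a force $f\in V'$, and define $F:V\to V'$ by
\[
\la F(u),w\ra:=\la f,w\ra-\nu((u,w))-b(u,u,w).
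\]

\begin{definition}[Leray--Hopf solutions]
A \emph{Leray--Hopf solution} on an interval $I$ is a weakly continuous map $u:I\to H$ in $L^2_{loc}(I;V)$ such that $\frac{d}{dt}(u,w)=\la F(u),w\ra$ for all $w\in V$ and
\begin{equation}\label{eq:energy}
\tfrac12|u(t)|^2\le\tfrac12|u(s)|^2+\int_s^t\big(\la f,u\ra-\nu\|u\|^2\big)\,dr
\end{equation}
for almost every $s\in I$, including the left endpoint if it belongs to $I$, and all $t>s$ in $I$.
\end{definition}

Put $R_0:=\|f\|_{V'}/(\nu\sqrt{\lambda_1})$. By \eqref{eq:energy}, solutions on $[0,\infty)$ satisfy $|u(t)|^2\le R_0^2+e^{-\nu\lambda_1t}(|u(0)|^2-R_0^2)$. We fix $R>R_0$. Every solution eventually enters the ball $\{|u|\le R\}$ and stays there, so we take as phase space
\[
X:=\{u\in V:|u|\le R\},\quad\text{with the metric of $H$.}
\]
We write $\mathcal U$ for the set of Leray--Hopf solutions on $[0,\infty)$ with $|u(0)|\le R$.

The following class of functionals is essentially the one introduced by Goulart and Chernyshenko \cite{GC12} for the study of stability.

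\begin{definition}[Auxiliary functionals]\label{def:A}
The set $\A$ consists of the functionals
\[
\Psi(u)=\psi(z(u)),\qquad z(u)=\big(\tfrac12|u|^2,(u,\varphi_1),\ldots,(u,\varphi_N)\big),
\]
where $\varphi_1,\ldots,\varphi_N\in V$, $\psi\in C^1(\R^{N+1})$, and $\partial_0\psi\ge0$ on the closed convex hull of $z(X)$. We call $\Psi$ \emph{polynomial} if $\psi$ is. The derivative of $\Psi$ along the equation is
\[
L\Psi(u):=\la F(u),\Psi'(u)\ra=\partial_0\psi\,\big(\la f,u\ra-\nu\|u\|^2\big)+\sum_{j=1}^N\partial_j\psi\,\la F(u),\varphi_j\ra .
\]
\end{definition}

The sign condition expresses that the energy balance may be used in one direction only.

\begin{theorem}[Superposition]\label{thm:super}
For a Borel probability measure $\mu$ on $X$ with $\int\|u\|^2d\mu<\infty$ the following are equivalent:
\begin{enumerate}[(i)]
\item $\int L\Psi\,d\mu\ge0$ for all $\Psi\in\A$.
\item There is a stationary process $(u(t))_{t\in\R}$ whose paths are Leray--Hopf solutions and such that each $u(t)$ has law $\mu$.
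\end{enumerate}
\end{theorem}

The definition of Foias and Prodi requires (i) for functionals of the modes alone and for functionals of the energy alone. Theorem~\ref{thm:super} shows that the mixed functionals supply exactly the condition needed to pass to trajectories. We do not decide whether that condition is automatic. The time-dependent version is Corollary~\ref{cor:time}.

\subsection*{Sharp Bounds on Time Averages}
We call an observable $\Phi:X\to\R$ \emph{moderate} if it is upper semicontinuous (u.s.c.) on each set $\{\|u\|\le n\}$ and $\Phi-\eps\|\cdot\|^2$ is bounded above for every $\eps>0$. Examples are $\pm|u|^2$, the power input $\pm\la f,u\ra$, the quantities $\pm\|u\|_{L^q}^q$ for $2\le q<10/3$, the function $-\|u\|^2$, and indicators of closed subsets of $H$.

\begin{theorem}[Duality]\label{thm:dual}
For every moderate $\Phi$,
\begin{align}
p^T(\Phi)&:=\sup_{u\in\mathcal U}\ \limsup_{T\to\infty}\frac1T\int_0^T\Phi(u(t))\,dt\label{eq:primal}\\
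&\phantom{:}=\inf_{\Psi\in\A}\ \sup_{u\in X}\big\{\Phi(u)+L\Psi(u)\big\}=:p^A(\Phi).\label{eq:dual}
\end{align}
The supremum in \eqref{eq:primal} is attained by a solution for which the limit exists. The infimum in \eqref{eq:dual} may be restricted to polynomials in $|u|^2$ and finitely many of the modes $(u,w_j)$.
\end{theorem}

Thus the two ways of estimating an extremal average meet.
\begin{enumerate}
\item Any single solution gives a lower bound, and the best of these is $p^T(\Phi)$.
\item Any auxiliary functional gives an upper bound through an inequality in which time does not appear, and the best of these is $p^A(\Phi)$.
\end{enumerate}
For polynomial observables, every bound above the optimal one can even be reduced to polynomial inequalities in finitely many variables (Corollary~\ref{cor:finite}). The duality also holds for suitable weak solutions and for the Nusselt number in Rayleigh--B\'enard convection.

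The theorem concerns a fixed viscosity and gives no estimate for the degree or the number of modes. The dissipation $\nu\|u\|^2$ itself is not moderate. Its average is bounded by that of the power input, with equality for solutions that satisfy the energy equality.

\subsection*{Connection with Global Stability}
Goulart and Chernyshenko \cite{GC12} proposed to prove the global stability of a steady flow by searching for a polynomial Lyapunov functional in $\A$. Fuentes, Goluskin and Chernyshenko \cite{FGC22} used this approach to go beyond the energy method for two-dimensional Couette flow. For exponentially stable ordinary differential equations, polynomial Lyapunov functions exist on bounded sets by a theorem of Peet \cite{Pe09}. We know of no such converse for three-dimensional flows, and we deduce one from Theorem~\ref{thm:dual}. A steady flow is called \emph{linearly stable} if the semigroup of the linearized equation decays exponentially in $H$.

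\begin{theorem}[Converse Lyapunov theorem]\label{thm:lyap}
Let $U\in V$ satisfy $F(U)=0$. The following are equivalent:
\begin{enumerate}[(i)]
\item $U$ is linearly stable, and every Leray--Hopf solution on $[0,\infty)$ converges to $U$ in $H$.
\item There are a polynomial $\Psi\in\A$ and $c,C>0$ such that, for all $u\in X$,
\[
c|u-U|^2\le\Psi(u)\le C|u-U|^2,\qquad L\Psi(u)\le-c\|u-U\|^2 .
\]
\end{enumerate}
\end{theorem}

\subsection*{Organization of the paper}
Sections~\ref{sec:super} and~\ref{sec:dual} contain the proofs of Theorems~\ref{thm:super} and~\ref{thm:dual}. Both are carried out for general systems of one-sided balance laws. Section~\ref{sec:ram} draws further consequences from this generality, and Section~\ref{sec:stab} proves Theorem~\ref{thm:lyap}.

\section{Superposition Theorem}\label{sec:super}

In the general statements of this section and the next, $X$ may be any $\sigma$-compact metric space.

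\begin{definition}[Balance laws]
A \emph{system of balance laws} is a sequence $(e_i,G_i)_{i\ge0}$ of real functions on $X$, where the $G_i$ are Borel and the $e_i$ are bounded, continuous and separate points. A \emph{trajectory} on an interval $I$ is a measurable map $u:I\to X$ such that every $G_i(u)$ is integrable on compact subintervals and
\begin{equation}\label{eq:balance}
\tfrac{d}{dt}e_i(u)\le G_i(u),\qquad i\ge0,
\end{equation}
in the sense of distributions.

Let $e^N=(e_0,\ldots,e_N)$ and $G^N=(G_0,\ldots,G_N)$, and let $K_N$ be the closed convex hull of $e^N(X)$. An \emph{auxiliary functional} $\Psi=\psi\circ e^N$ is given by some $\psi\in C^1(\R^{N+1})$ with $\nabla\psi\ge0$ on $K_N$, componentwise. We set $L\Psi:=\nabla\psi(e^N)\cdot G^N$.
\end{definition}

An equality is expressed by including both $(e,G)$ and $(-e,-G)$. The map $e=(e_i)_{i\ge0}$ is a homeomorphism on each compact subset of $X$. Hence $e(X)$ is a Borel set and $e^{-1}$ is Borel.

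\begin{remark}\label{rem:NS}
For the Navier--Stokes equations we use the balance laws
\begin{equation}\label{eq:NSlaws}
(e_0,G_0)=\big(\tfrac12|u|^2,\ \la f,u\ra-\nu\|u\|^2\big),\qquad \pm\big((u,w_j),\ \la F(u),w_j\ra\big),\quad j\ge1 .
\end{equation}
A Leray--Hopf solution with $|u|\le R$ is a trajectory. Conversely, a trajectory on an open interval agrees almost everywhere with a Leray--Hopf solution. Indeed, it lies in $L^2_{loc}V$ because $G_0(u)$ is locally integrable. Its modes have continuous versions, so it has a weakly continuous version. By \eqref{eq:b} we have $F(u)\in L^{4/3}_{loc}V'$, so the equation extends from the $w_j$ to all of $V$. Finally, \eqref{eq:balance} for $i=0$ gives \eqref{eq:energy} for all $s<t$ in a set of full measure, and weak lower semicontinuity extends this to all $t>s$.

Every auxiliary functional of \eqref{eq:NSlaws} belongs to $\A$. Conversely, every $\Psi\in\A$ is an auxiliary functional once we add the laws $\pm((u,\varphi_j),\la F(u),\varphi_j\ra)$, which Leray--Hopf solutions also satisfy. To make $\psi$ increasing in the new variables, add a large multiple of the sum of the two variables $(u,\varphi_j)$ and $-(u,\varphi_j)$. This changes neither $\Psi$ nor $L\Psi$.
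\end{remark}

The easy halves of our results rest on a chain rule.

\begin{lemma}\label{lem:chain}
If $u$ is a trajectory and $\Psi$ is an auxiliary functional, then $\frac{d}{dt}\Psi(u)\le L\Psi(u)$ in the sense of distributions.
\end{lemma}

\begin{proof}
Let $z_\delta$ and $g_\delta$ be the convolutions of $e^N(u)$ and $G^N(u)$ with a non-negative mollifier in time. Then $z_\delta\in K_N$ and $z_\delta'\le g_\delta$, so that $\psi(z_\delta)'\le\nabla\psi(z_\delta)\cdot g_\delta$. As $\delta\to0$, we have $z_\delta\to e^N(u)$ boundedly almost everywhere and $g_\delta\to G^N(u)$ in $L^1_{loc}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:super}, (ii)$\,\Rightarrow\,$(i)]
By \eqref{eq:b}, $|L\Psi|\le C(1+\|u\|^2)$ on $X$. For a test function $\eta\ge0$, Lemma~\ref{lem:chain} gives $-\int\eta'\,\Psi(u)\,dt\le\int\eta\,L\Psi(u)\,dt$. The left side has expectation zero, and the right side has expectation $\int\eta\,dt\int L\Psi\,d\mu$.
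\end{proof}

For the converse we must allow the quantities $e_i$ to decrease faster than the $G_i$ prescribe, possibly by jumps. Step~1 below finds this extra decrease. The smoothing in Step~2 is the usual one from \cite[Chapter~8]{AGS08} and \cite{AT14}. For a superposition principle with a prescribed singular flux in finite dimensions, see \cite{ARS25}.

\begin{proposition}\label{prop:lift}
Let $\mu$ be a probability measure on $X$ such that all $G_i$ are $\mu$-integrable and $\int L\Psi\,d\mu\ge0$ for every auxiliary functional $\Psi$. Then there is a random trajectory $u$ on $\R$, defined up to null sets of times, whose law is invariant under time shifts and which satisfies
\begin{equation}\label{eq:marg}
\E\int_\R h(t,u(t))\,dt=\int_\R\int_X h(t,x)\,d\mu(x)\,dt\qquad\text{for all Borel }h\ge0 .
\end{equation}
\end{proposition}

\begin{proof}
Step 1. The defect measure.\\
Fix $N\ge1$ and let $J$ be the image of the vector measure $G^N\mu$ under $e^N$. The gradients $\nabla\psi$ with $\psi\in C^1(\R^{N+1})$ form a subspace of $C(K_N;\R^{N+1})$. By assumption, the functional $\nabla\psi\mapsto\int\nabla\psi\cdot dJ$ is positive on this subspace. The subspace contains the constant $(1,\ldots,1)$, which is an interior point of the positive cone. By Hahn--Banach, the functional extends to a positive functional on $C(K_N;\R^{N+1})$. Hence there is a vector $\kappa=(\kappa_0,\ldots,\kappa_N)$ of finite positive measures on $K_N$ with
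\begin{equation}\label{eq:div}
\int\nabla\psi\cdot d(J-\kappa)=0\qquad\text{for all }\psi\in C^1(\R^{N+1}).
\end{equation}

Step 2. A stationary flow in finite dimensions.\\
Let $x$ have law $\mu$, let $\xi$ be an independent standard Gaussian vector in $\R^{N+1}$, and set $Y:=e^N(x)+\xi/N$. Write $\gamma$ for the density of $\xi/N$ and $\varrho$ for the density of $Y$, which is smooth and strictly positive. Define the smooth vector fields
\[
g:=\frac{\gamma*J}{\varrho},\qquad \beta:=\frac{\gamma*(J-\kappa)}{\varrho}.
\]
Then $\beta\le g$ and $g(Y)=\E[G^N(x)\mid Y]$. By \eqref{eq:div}, $\operatorname{div}(\varrho\beta)=0$ and $\int\beta_i\varrho\,dz=0$. Therefore
\begin{equation}\label{eq:BV}
\int|\beta_i|\varrho\,dz=2\int\beta_i^+\varrho\,dz\le2\int G_i^+\,d\mu,\qquad i\le N .
\end{equation}

The local flow of $\beta$ preserves $\varrho\,dz$. Start it at a point with density $\varrho$, and run it until time $T$ or until it explodes. The expected length of the orbit is at most $T\int|\beta|\varrho\,dz<\infty$. An orbit of finite length cannot explode, and the same argument applies backwards in time. We thus obtain a stationary process $(Z^N_t)_{t\in\R}$ with $\dot Z^N=\beta(Z^N)$, each $Z^N_t$ having the law of $Y$. We set its coordinates of index $i>N$ equal to zero.

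Step 3. Passage to the limit.\\
Let $\mathcal Z$ be the Polish space $\prod_{i\ge0}L^1_{loc}(\R)$. By \eqref{eq:BV}, the expected $W^{1,1}(-T,T)$-norm of the $i$-th coordinate of $Z^N$ is bounded in $N$, for each $i$ and $T$. Since $W^{1,1}(-T,T)$ embeds compactly in $L^1(-T,T)$, the laws of the $Z^N$ are tight on $\mathcal Z$. Let $Z$ be a limit in law along a subsequence. Its law is shift invariant, because shifts are continuous on $\mathcal Z$.

Let $\eta\in C_c(\R)$, and let $h$ be a bounded Lipschitz function of finitely many coordinates. Then $Z\mapsto\int\eta(t)h(Z_t)\,dt$ is bounded and continuous on $\mathcal Z$, whence
\[
\E\int\eta(t)h(Z_t)\,dt=\int\eta\,dt\int h\circ e\,d\mu .
\]
By a monotone class argument, almost surely $Z_t\in e(X)$ for almost every $t$, and $u(t):=e^{-1}(Z_t)$ satisfies \eqref{eq:marg}. In particular all $G_i(u)$ are almost surely locally integrable.

Step 4. The balance laws.\\
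Fix $i$, a test function $\eta\ge0$ with $\int\eta\,dt=1$, and $\eps>0$. The $e_k$ generate the Borel sets of $X$. Hence there is a bounded Lipschitz function $h$ of finitely many coordinates with $\int|G_i-h\circ e|\,d\mu\le\eps$. By the conditional Jensen inequality, as $N\to\infty$,
\[
\E|g_i(Y)-h(Y)|\le\E|G_i(x)-h(Y)|\le\eps+o(1).
\]
Since $\beta_i\le g_i$, we have $-\int\eta'Z^N_{i}\,dt\le\int\eta\,g_i(Z^N)\,dt$. Consequently
\[
\E\Big(-\int\eta'Z^N_i\,dt-\int\eta\,h(Z^N)\,dt\Big)^+\le\eps+o(1).
\]
The expression under the expectation is a non-negative continuous function on $\mathcal Z$. The bound $\eps$ therefore holds for $Z$. Replacing $h(Z)$ by $G_i(u)$ costs another $\eps$, by \eqref{eq:marg}. Letting $\eps\to0$, we find that almost surely
\[
-\int\eta'\,e_i(u)\,dt\le\int\eta\,G_i(u)\,dt .
\]
Applying this to all $i$ and a countable dense family of $\eta$ gives \eqref{eq:balance}.
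\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:super}, (i)$\,\Rightarrow\,$(ii)]
Apply Proposition~\ref{prop:lift} to \eqref{eq:NSlaws}. By Remark~\ref{rem:NS} the paths have weakly continuous versions, which are Leray--Hopf solutions. Their modes at time $t$ are limits of local time averages, hence measurable functions of the path. We obtain a stationary process. The law of $u(t)$ does not depend on $t$, so it equals $\mu$ by \eqref{eq:marg}.
\end{proof}

\section{Duality Theorem}\label{sec:dual}

We now single out one balance law which controls all the others. Given $m:X\to[0,\infty)$, call a real function $\phi$ \emph{moderate} if it is u.s.c.\ on each set $\{m\le n\}$ and $\phi-\eps m$ is bounded above for every $\eps>0$.

\begin{assumption}\label{ass}
The sets $\{m\le n\}$ are compact, every $G_i$ is moderate, and $G_0+m$ is bounded above.
\end{assumption}

Moderate functions form a convex cone which is stable under multiplication by bounded, continuous, non-negative functions. Hence $L\Psi$ is moderate for every auxiliary functional $\Psi$. This is where the condition $\nabla\psi\ge0$ enters. The next proof adapts the separation and compactness argument of \cite[Section~2]{ABPS16}.

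\begin{proposition}\label{prop:HB}
Let Assumption~\ref{ass} hold, let $\Phi$ be moderate and let $c\in\R$. The following are equivalent:
\begin{enumerate}[(i)]
\item $\sup_X(\Phi+L\Psi)\ge c$ for every auxiliary functional $\Psi$.
\item There is a probability measure $\mu$ on $X$ with $\int m\,d\mu<\infty$, $\int\Phi\,d\mu\ge c$ and $\int L\Psi\,d\mu\ge0$ for every auxiliary functional $\Psi$.
\end{enumerate}
\end{proposition}

\begin{proof}
Integration gives (ii)$\,\Rightarrow\,$(i). Assume (i). The functions $\Phi+L\Psi$ form a convex set $\mathcal C$. It contains $\phi_0:=\Phi+G_0$, and $\phi_0\le C_0-m/2$ for some $C_0$. Set
\[
\mathcal K:=\Big\{\mu\text{ probability on }X:\ \int m\,d\mu\le2(C_0-c+1)\Big\}.
\]

Step 1. Finitely many constraints.\\
Let $\phi_1,\ldots,\phi_n\in\mathcal C$ and $0<\delta\le1$. Consider the vectors $(\int\phi_k\,d\mu)_{k=0}^n$, where $\mu$ runs through the finitely supported probabilities. They form a convex set in $\R^{n+1}$. Suppose that it misses the open orthant $\{y:y_k>c-\delta\text{ for all }k\}$. Separation then gives weights $\alpha_k\ge0$ of sum one with $\sum_k\alpha_k\phi_k\le c-\delta$ on $X$, contradicting (i). So there is $\mu$ with $\int\phi_k\,d\mu>c-\delta$ for $k=0,\ldots,n$. The constraint for $k=0$ shows that $\mu\in\mathcal K$.

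Step 2. Compactness.\\
The set $\mathcal K$ is tight and weakly closed, since $m$ has compact sublevel sets. Hence it is compact. Let $\phi$ be moderate and $\eps>0$. The function $\phi-\eps m$ is bounded above. It is also u.s.c.\ on all of $X$, because $m$ is bounded on each of its superlevel sets. If $\mu_n\to\mu$ in $\mathcal K$, it follows that
\[
\limsup_n\int\phi\,d\mu_n\le\int(\phi-\eps m)\,d\mu+2\eps(C_0-c+1).
\]
Letting $\eps\to0$, we see that $\mu\mapsto\int\phi\,d\mu$ is u.s.c.\ on $\mathcal K$.

Thus the sets $\{\mu\in\mathcal K:\int\phi\,d\mu\ge c-\delta\}$, for $\phi\in\mathcal C$ and $0<\delta\le1$, are compact. By Step~1 they have the finite intersection property. Any $\mu$ in their intersection satisfies $\int(\Phi+sL\Psi)\,d\mu\ge c$ for all $\Psi$ and all $s\ge0$. Taking $s=0$ and $s\to\infty$ gives (ii).
\end{proof}

\begin{theorem}\label{thm:abstract}
Let Assumption~\ref{ass} hold and let $\Phi$ be moderate. Then
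\[
\sup_{u}\ \limsup_{T\to\infty}\frac1T\int_0^T\Phi(u(t))\,dt=\inf_\Psi\ \sup_X\,(\Phi+L\Psi),
\]
where $u$ runs through the trajectories on $[0,\infty)$ and $\Psi$ through the auxiliary functionals. If the common value is finite, it is attained, as a limit, by the restriction of a trajectory on $\R$. The infimum may be restricted to polynomials $\psi$ with $\nabla\psi>0$ on $K_N$.
\end{theorem}

\begin{proof}
Denote the right side by $c$; taking $\Psi=e_0$ shows that $c<\infty$. Along a trajectory, $\Phi(u)^+$ is locally integrable because $G_0(u)$ is. By Lemma~\ref{lem:chain},
\[
\int_0^T\Phi(u)\,dt\le T\sup_X(\Phi+L\Psi)-\int_0^TL\Psi(u)\,dt\le T\sup_X(\Phi+L\Psi)+2\sup_X|\Psi|.
\]
So no trajectory has an average above $c$, and we may assume $c>-\infty$.

Take $\mu$ from Proposition~\ref{prop:HB}. The functions $\Phi$ and $G_i=Le_i$ have integrable positive parts and integrals greater than $-\infty$. Hence they are integrable, and Proposition~\ref{prop:lift} yields a stationary random trajectory. By Birkhoff's ergodic theorem, $\frac1T\int_0^T\Phi(u)\,dt$ converges almost surely to a limit with expectation $\int\Phi\,d\mu\ge c$. This limit is at most $c$, so it equals $c$ almost surely.

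Finally, let $\Psi=\psi\circ e^N$ be given and choose $C$ with $\sum_{i\le N}G_i^+\le C+m$ and $G_0\le C-m$. For $\delta>0$ there is a polynomial $q$ with $\delta\le\partial_iq-\partial_i\psi\le3\delta$ on $K_N$ for all $i\le N$. Then $\tilde\Psi:=q\circ e^N+3\delta e_0$ satisfies
\[
L\tilde\Psi\le L\Psi+3\delta(C+m)+3\delta(C-m)=L\Psi+6\delta C.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dual}]
We check Assumption~\ref{ass} for \eqref{eq:NSlaws} and $m(u)=\frac\nu2\|u\|^2$. The sublevel sets of $m$ are compact by Rellich's theorem. On them, convergence in $H$ implies weak convergence in $V$ and, by \eqref{eq:b}, convergence in $L^4$. Hence $G_0$ is u.s.c.\ and $\la F(\cdot),w_j\ra$ is continuous there. Moreover $G_0+m\le\|f\|_{V'}^2/(2\nu)$ and $|\la F(u),w_j\ra|\le C_j(1+\|u\|^{3/2})$ on $X$.

Theorem~\ref{thm:abstract} now applies. Its value is finite, because $X$ contains a steady solution \cite[Chapter~II]{Te77}. By Remark~\ref{rem:NS}, the optimal trajectory is a Leray--Hopf solution. Restarting it at a time $s$ for which \eqref{eq:energy} holds gives an element of $\mathcal U$ with the same average. The first part of the proof of Theorem~\ref{thm:abstract}, applied with the additional laws of Remark~\ref{rem:NS}, shows that every $\Psi\in\A$ gives a valid bound.
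\end{proof}

\section{Ramifications of the Duality Result}\label{sec:ram}

The inequality $\Phi+L\Psi\le c$ still ranges over an infinite-dimensional set. We first show that it can be checked on a Galerkin space.

\begin{corollary}\label{cor:finite}
Let $f\in H$ and let $\Phi$ be Lipschitz on $X$ for the norm of $H$. Then $p^T(\Phi)<c$ holds if and only if there are a polynomial $\Psi$ in $|u|^2$ and $(u,w_1),\ldots,(u,w_N)$, with $\partial_0\psi>0$ on the closed convex hull of $z(X)$, and an integer $M\ge N$ such that
\begin{equation}\label{eq:finite}
\Phi(x)+L\Psi(x)<c-K\lambda_{M+1}^{-1/8}\qquad\text{for all }x\in P_MH\text{ with }|x|\le R,\ \|x\|\le\rho .
\end{equation}
Here $\rho$ and $K$ are the constants constructed below; they do not depend on $M$.
\end{corollary}

\begin{proof}
Let $\Psi$ be such a polynomial, with $\partial_0\psi\ge\alpha>0$. By \eqref{eq:b}, we have $\Phi+L\Psi\le-\alpha\nu\|u\|^2+C(1+\|u\|^{3/2})$ on $X$. Choose $\rho$ such that the right side is at most $c-1$ for $\|u\|\ge\rho$.

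If $\|u\|\le\rho$, put $x=P_Mu$. Then $|u-x|\le\rho\lambda_{M+1}^{-1/2}$ and $\|x\|\le\|u\|$. Replacing $-\nu\|u\|^2$ by $-\nu\|x\|^2$ in the formula for $L\Psi(u)$ increases it. When $u$ is replaced by $x$, the quantities $\Phi$, $(f,\cdot)$ and $\nabla\psi\circ z$ change by at most $C|u-x|$. By \eqref{eq:b}, the terms $\la F(\cdot),w_j\ra$ with $j\le N$ change by at most $C|u-x|^{1/4}$. Hence there is $K$ such that
\[
\Phi(u)+L\Psi(u)\le\Phi(x)+L\Psi(x)+K\lambda_{M+1}^{-1/8}.
\]
Since \eqref{eq:finite} is a strict inequality between continuous functions on a compact set, it implies $\sup_X(\Phi+L\Psi)<c$. Conversely, if $p^T(\Phi)<c$, Theorem~\ref{thm:abstract} provides such a $\Psi$ with $\sup_X(\Phi+L\Psi)<c$. Then \eqref{eq:finite} holds for large $M$.
\end{proof}

For the energy, the power input, or any polynomial in finitely many modes, \eqref{eq:finite} is a strict polynomial inequality on the intersection of a ball and an ellipsoid in $\R^M$. It therefore has a sum-of-squares certificate by Putinar's theorem \cite{Pu93}.

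Next we strengthen the notion of solution. Let $D$ be the torus and $f\in H$, and let $p=(-\Delta)^{-1}\sum_{k,l}\partial_k\partial_l(u_ku_l)$ be the pressure. For smooth $\varphi\ge0$ put $e_\varphi(u):=\frac12\int\varphi\,u\cdot u$ and
\[
G_\varphi(u):=\int\Big[\tfrac\nu2(u\cdot u)\Delta\varphi+\big(\tfrac12u\cdot u+p\big)\,u\cdot\nabla\varphi+\varphi\,f\cdot u-\nu\varphi\,\nabla u:\nabla u\Big].
\]
A Leray--Hopf solution is \emph{suitable} if $\frac d{dt}e_\varphi(u)\le G_\varphi(u)$ for all such $\varphi$. This is the local energy inequality of \cite{CKN82}.

\begin{corollary}
The largest long-time average of a moderate $\Phi$ over suitable solutions equals $\inf_\Psi\sup_X(\Phi+L\Psi)$. Here $\Psi$ runs through the polynomials in finitely many modes and finitely many local energies $e_\varphi$ which are non-decreasing in the latter on the convex hull of their joint range.
\end{corollary}

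\begin{proof}
Add to \eqref{eq:NSlaws} the laws $(e_\varphi,G_\varphi)$ for a countable $C^2$-dense family of $\varphi\ge0$. The trajectories are then the suitable solutions. The last term of $G_\varphi$ is non-positive and weakly u.s.c.\ on $V$. The other terms are continuous on $L^3$, because $u\mapsto p$ is continuous from $L^3$ to $L^{3/2}$. On $X$ they are bounded by $C(1+\|u\|_{L^3}^3)\le C'(1+\|u\|^{3/2})$. So $G_\varphi$ is moderate, and Theorem~\ref{thm:abstract} applies.
\end{proof}

The same argument covers Rayleigh--B\'enard convection. In a horizontally periodic layer $D$ of height one, with Prandtl number $\sigma$, Rayleigh number $\mathrm{Ra}$ and vertical unit vector $\hat k$, consider
\[
\partial_tu+u\cdot\nabla u+\nabla p=\sigma\Delta u+\sigma\mathrm{Ra}\,\theta\hat k,\qquad \operatorname{div}u=0,\qquad \partial_t\theta+u\cdot\nabla\theta=\Delta\theta+u_3,
\]
with $u=0$ and $\theta=0$ on the plates. We take weak solutions in $L^\infty L^2\cap L^2_{loc}H^1$ whose temperature $1-x_3+\theta$ lies in $[0,1]$ and which satisfy
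\[
\tfrac{d}{dt}\tfrac12|u|^2\le\sigma\mathrm{Ra}\,(u_3,\theta)-\sigma\|u\|^2,\qquad \tfrac{d}{dt}\tfrac12|\theta|^2\le(u_3,\theta)-|\nabla\theta|^2 .
\]
Since $\theta$ is bounded, all solutions enter a fixed ball $\{|u|\le R\}$. Let $X$ be the set of $(u,\theta)\in V\times H^1_0$ in this ball with temperature in $[0,1]$, endowed with the $L^2$ metric. The Nusselt number is the long-time average of $\Phi=1+(u_3,\theta)/\operatorname{vol}(D)$.

\begin{corollary}
For all $\sigma,\mathrm{Ra}>0$, the largest Nusselt number of a weak solution equals $\inf_\Psi\sup_X(\Phi+L\Psi)$. Here $\Psi$ runs through the polynomials in $|u|^2$, $|\theta|^2$ and finitely many modes which are non-decreasing in the first two variables on the convex hull of the joint range.
\end{corollary}

\begin{proof}
Use as balance laws the two energy inequalities, their sum $(e_0,G_0)$, and the equations for the modes of $u$ and $\theta$ with both signs. Assumption~\ref{ass} holds for $m=\sigma\|u\|^2+|\nabla\theta|^2$, by the estimates in the proof of Theorem~\ref{thm:dual}.
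\end{proof}

Finally we return to the setting of the introduction and let the measure depend on time.

\begin{corollary}\label{cor:time}
Let $(\mu_t)_{0<t<T}$ be a Borel family of probability measures on $X$ with $\int_0^T\!\int\|u\|^2d\mu_t\,dt<\infty$. There is a random Leray--Hopf solution on $(0,T)$ such that $u(t)$ has law $\mu_t$ for almost every $t$ if and only if, in the sense of distributions,
\begin{equation}\label{eq:time}
\frac{d}{dt}\int\Psi\,d\mu_t\le\int L\Psi\,d\mu_t\qquad\text{for all }\Psi\in\A .
\end{equation}
\end{corollary}

\begin{proof}
Necessity follows from Lemma~\ref{lem:chain}. For sufficiency we add a periodic clock. On $(0,T)\times X$, with points $(\tau,u)$, take the measure $\tilde\mu:=T^{-1}d\tau\,d\mu_\tau$. With $\omega=2\pi/T$ and $(e_i,G_i)$ from \eqref{eq:NSlaws}, consider the balance laws
\[
\pm(\cos\omega\tau,-\omega\sin\omega\tau),\qquad\pm(\sin\omega\tau,\omega\cos\omega\tau),\qquad(\eta_k(\tau)e_i,\ \eta_k'(\tau)e_i+\eta_k(\tau)G_i).
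\]
The $\eta_k\ge0$ are countably many test functions on $(0,T)$ without a common zero.

An auxiliary functional of this system has the form $\chi(\tau,e^N(u))$ with $\nabla_z\chi\ge0$ on $[0,T]\times K_N$. Its derivative along the system is $\partial_\tau\chi+\nabla_z\chi\cdot G^N$. The periodic function $\chi(\tau,0)$ contributes zero to the $\tilde\mu$-integral of this derivative. After subtracting it, $\chi$ vanishes for $\tau$ near $0$ and $T$. Its piecewise linear interpolations in $\tau$ are finite sums of products $\eta(\tau)\psi(z)$ with $\eta\ge0$ and $\nabla\psi\ge0$ on $K_N$. Applying \eqref{eq:time} to these and using dominated convergence verifies the hypothesis of Proposition~\ref{prop:lift}.

Let $(\tau(t),u(t))$ be the resulting trajectory. The first four laws give $\tau(t)=t-t_0$ modulo $T$, for a random $t_0\in[0,T)$. The others show that $s\mapsto u(t_0+s)$ is a trajectory of \eqref{eq:NSlaws} on $(0,T)$. Up to a null set, $(t_0,t_0+T)$ is the set of $t$ with $0\le t-\tau(t)<T$. Hence \eqref{eq:marg} gives
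\[
\E\int_0^Th(s,u(t_0+s))\,ds=T\int h\,d\tilde\mu
\]
for all Borel $h\ge0$, which identifies the marginals.
\end{proof}

\section{Connection with Global Stability}\label{sec:stab}

Let $F(U)=0$, so that $|U|\le R_0$, and write $v=u-U$. The linearization $\Lambda:V\to V'$ is the bounded operator given by
\[
\la\Lambda v,w\ra=-\nu((v,w))-b(U,v,w)-b(v,U,w).
\]
We have $\la F(u),w\ra=\la\Lambda v,w\ra-b(v,v,w)$. From \eqref{eq:b}, Young's inequality and $|v-P_Nv|^2\le\|v\|^2/\lambda_{N+1}$ we obtain $N$ and $C_0>0$ such that
\begin{equation}\label{eq:garding}
\la\Lambda v,v\ra\le-\tfrac{3\nu}4\|v\|^2+C_0|P_Nv|^2,\qquad v\in V .
\end{equation}
In particular $\Lambda$ generates a semigroup $e^{t\Lambda}$ on $H$. We first construct a Lyapunov functional near $U$; Theorem~\ref{thm:dual} will take care of the rest of $X$.

\begin{lemma}\label{lem:local}
Let $U$ be linearly stable. Then there is a non-negative quadratic form $Q$ in finitely many $(v,\varphi_j)$, $\varphi_j\in V$, such that $\Psi_0(u):=\frac12|v|^2+Q(v)$ satisfies, for some $\ell,C_1>0$,
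\[
L\Psi_0\le-\tfrac\nu4\|v\|^2\quad\text{on }X\cap\{\Psi_0\le2\ell\},\qquad L\Psi_0\le-\tfrac\nu4\|v\|^2+C_1\quad\text{on }X .
\]
\end{lemma}

\begin{proof}
For $j\le N$ let $\zeta_j(t):=(e^{t\Lambda})^*w_j$. These functions decay exponentially in $H$. By \eqref{eq:garding} and the energy identity for the adjoint equation, they belong to $L^2(0,\infty;V)$. Set
\[
Q_0(v):=C_0\sum_{j\le N}\int_0^\infty(v,\zeta_j(t))^2\,dt .
\]
Since $\frac d{dt}(v,\zeta_j)=\la\Lambda v,\zeta_j\ra$ for $v\in V$,
\[
\la\Lambda v,Q_0'(v)\ra=2C_0\sum_{j\le N}\int_0^\infty(v,\zeta_j)\la\Lambda v,\zeta_j\ra\,dt=-C_0|P_Nv|^2 .
\]
Define $Q$ by replacing the $\zeta_j$ with step functions that are close to them in $L^2(0,\infty;V)$. If they are close enough, the last expression changes by at most $\frac\nu4\|v\|^2$. Now use \eqref{eq:garding}, $b(v,v,v)=0$ and $\|Q'(v)\|\le C|v|$ to get
\[
L\Psi_0\le-\tfrac\nu2\|v\|^2-b(v,v,Q'(v))\le-\tfrac\nu2\|v\|^2+C|v|^{3/2}\|v\|^{3/2}.
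\]
The last term is at most $C'|v|\,\|v\|^2$, which gives the first claim. The second follows from Young's inequality, since $|v|$ is bounded on $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lyap}, (i)$\,\Rightarrow\,$(ii)]
Step 1. A smooth Lyapunov functional.\\
The indicator $\Phi$ of $\{\Psi_0\ge\ell\}$ is moderate, and $p^T(\Phi)=0$ because all solutions converge to $U$. Theorem~\ref{thm:dual} gives $\Psi_1\in\A$ with $\Phi+L\Psi_1\le\frac12$. Thus $L\Psi_1\le-\frac12$ on $\{\Psi_0\ge\ell\}$.

Write $\Psi_0$ and $\Psi_1$ as functions $\psi_0,\psi_1$ of the same variables $z=(E,a)$. Here $E=\frac12|v|^2$ and $a_j=(v,\varphi_j)$, and we include $U$ among the $\varphi_j$. This affine change of variables leaves $\partial_0$ unchanged. Let $K$ be the closed convex hull of the range of $z$ on $X$. After adding a constant we may assume $\psi_1\ge0$ on $K$.

Choose a smooth non-decreasing $\vartheta$ with $\vartheta=0$ on $(-\infty,\ell]$ and $\vartheta=1$ on $[2\ell,\infty)$. Put $\eps:=1/(2C_1)$ and
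\[
\Psi_2:=\eps\Psi_0+\vartheta(\Psi_0)\Psi_1 .
\]
Then $\Psi_2\ge\eps E$ on $X$ and $\partial_0\psi_2\ge\eps$ on $K$. Since $L\Psi_0\le0$ wherever $\vartheta'(\Psi_0)\ne0$, Lemma~\ref{lem:local} yields
\[
L\Psi_2\le\eps L\Psi_0-\tfrac12\vartheta(\Psi_0)\le-\tfrac{\eps\nu}4\|v\|^2\qquad\text{on }X .
\]

Step 2. Polynomial approximation.\\
On $K$ we have $|a|^2\le CE$. So there is $E_1>0$ such that $\psi_0<\ell$ on $K\cap\{E\le E_1\}$. Take a smooth $\chi$ with $\chi(E)=0$ for $E\le E_1/2$ and $\chi(E)=1$ for $E\ge E_1$, and let $h:=\chi(E)E^{-2}\vartheta(\psi_0)\psi_1$. Then $h$ is $C^1$, and $\psi_2=\eps\psi_0+E^2h$ near $K$. Choose a polynomial $q$ such that $q-h$ and its first derivatives are at most $\delta$ in modulus on $K$, and set
\[
\psi:=\eps\psi_0+E^2q .
\]
On $K$ we have $|\psi-\psi_2|\le C\delta E$ and $|\partial_0(\psi-\psi_2)|\le C\delta$. On $X$ we have
\[
|\la F(u),v\ra|\le C\|v\|^2,\qquad|\la F(u),\varphi_j\ra|\le C(\|v\|+\|v\|^2),\qquad E\le C\min(1,\|v\|).
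\]
These bounds give $|L\Psi-L\Psi_2|\le C\delta\|v\|^2$ for $\Psi=\psi\circ z$. For small $\delta$, the polynomial $\Psi$ therefore belongs to $\A$ and satisfies (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lyap}, (ii)$\,\Rightarrow\,$(i)]
Once a solution has entered the ball of radius $R$, Lemma~\ref{lem:chain} gives $\frac d{dt}\Psi(u)\le-\gamma\Psi(u)$ with $\gamma=c\lambda_1/C$. So $|v(t)|^2\le C'e^{-\gamma t}$ for almost all large $t$, and for all large $t$ by weak continuity.

For linear stability, fix $v\in V$ and note that $U+sv\in X$ for small $s$. The bounds on $\Psi$ show that the polynomial $\Psi(U+sv)$ has no terms of order zero or one in $s$. Let $S(v)$ be the coefficient of $s^2$. Dividing the inequalities in (ii) by $s^2$ and letting $s\to0$ gives
\[
c|v|^2\le S(v)\le C|v|^2,\qquad\la\Lambda v,S'(v)\ra\le-c\|v\|^2 .
\]
The form $S$ is a multiple of $|v|^2$ plus a quadratic form in finitely many $(v,\varphi_j)$. Solutions of the linearized equation lie in $L^2_{loc}V\cap H^1_{loc}V'$, so the chain rule applies to $S$ along them. Hence they decay exponentially, at a uniform rate.
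\end{proof}

\end{document}
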